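\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{model}{Model}
\newtheorem{example}{Example}
\allowdisplaybreaks

\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bG}{\mathbf{\Gamma}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator*{\argmin}{arg\,min}

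\title{Localizing Sparse Changes in Dense Vector Autoregressive Processes:\\ Statistical and Computational Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing guarantees for localizing changes in a high-dimensional vector autoregression require coefficient matrices that are simple enough to be estimated. We show that only the changes need to be simple. We consider a piecewise stable Gaussian autoregression of dimension $p$ and length $n$, whose coefficient matrices and innovation covariance are unknown and are restricted only by bounds on the spectral density. Each change alters at most $s$ coefficients and has Frobenius norm at least $\kappa\le 1$. We prove that a spacing of order $(s\log p+\log n)/\kappa^2$ suffices to find all the changes and to localize each with error of order $\kappa^{-2}$. For $s\le p^{1/3}$ and $\log n\lesssim s\log p$, both orders are minimax optimal, even if the baseline system is known to be white noise. An analogous upper bound holds for changes with any other structure, in terms of their metric entropy and rank. The unknown dynamics do affect computation. We give an adaptive polynomial-time procedure with the same localization error that works at spacing $(s/\kappa^2+s^{3/2}/\kappa)\log(np)$, and we prove that the second term cannot be avoided by statistics of low coordinate degree, a class that contains the low-degree polynomials. The main tools are an exact identity for the effect of a change on filtered covariances and a method for learning whitening filters without any sparsity.
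\end{abstract}

\section{Introduction}

Vector autoregressive (VAR) models describe how the components of a large system, such as firms, genes or brain regions, drive one another over time. When some of these interactions change, one wants to know when. \cite{wang2019} studied this question in high dimensions. Assuming that all coefficient matrices are supported on $d_0$ entries, they localized $K$ changes of size $\kappa$ and spacing $\Delta$ under the condition $\Delta\kappa^2\gtrsim Kd_0^2\log^{1+\xi}(n\vee p)$, with error of order $d_0\log(n\vee p)/\kappa^2$. They conjectured that this error is optimal, and left two questions open: what are the minimax rates, and what can be done for models that are not sparse?

Later work replaced sparsity by other conditions under which the coefficients can be estimated. Such conditions are often doubtful \citep{giannone2021}, and they concern a nuisance parameter. A local event may alter a few interactions in a system that is otherwise arbitrarily complicated.

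\begin{example}\label{ex}
Let $p=n^{10}$ and $X_t=\frac12OX_{t-1}+\varepsilon_t$, where $O$ is an unknown orthogonal matrix and the innovations are standard Gaussian. At an unknown time, one unknown entry of the coefficient matrix increases by $1/4$.
\end{example}

Here $d_0$ is typically $p^2$, and the data contain far fewer numbers than $O$ has degrees of freedom. Moreover, the change spreads through the unknown dynamics and alters the law of the regressors. Nevertheless, Theorem~\ref{thm:fast} below finds it in polynomial time with error $O_{\PP}(1)$, as soon as each of the two segments has length at least $C\log n$. Our aim is to determine the limits of this phenomenon.

\subsection{Problem formulation}

\begin{model}\label{model}
Let $1=\eta_0<\eta_1<\dots<\eta_K<\eta_{K+1}=n+1$. We observe $X_t=X^{(k)}_t\in\R^p$ for $\eta_k\le t<\eta_{k+1}$, where $X^{(k)}$ is the stationary solution of
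\[
X^{(k)}_t=\sum_{l=1}^LA_k[l]X^{(k)}_{t-l}+\varepsilon^{(k)}_t,\qquad t\in\mathbb Z,
\]
and $\det(I-\sum_lA_k[l]z^l)\ne0$ for $|z|\le1$. For each $k$, the vectors $\varepsilon_t^{(k)}$ are i.i.d.\ $N(0,\Sigma)$. The sequences $\varepsilon^{(0)},\dots,\varepsilon^{(K)}$ are either independent or all equal.
\end{model}

Independent sequences with $\Sigma=\sigma^2I$ give the model of \cite{wang2019}. Shared innovations are used by \cite{cho2024}. The $k$th change is the nonzero matrix
\[
D_k=(D_k[1],\dots,D_k[L])\in\R^{p\times pL},\qquad D_k[l]=A_k[l]-A_{k-1}[l].
\]
We write $\kappa_k$ for its Frobenius norm and set
\[
\kappa=1\wedge\min_{1\le k\le K}\kappa_k,\qquad \Delta=\min_{1\le k\le K+1}(\eta_k-\eta_{k-1}).
\]
Let $s$ be the largest number of nonzero entries of any $D_k$, and let $d\le s$ be the largest number in any one row. Finally, put
\begin{equation}\label{eq:dstar}
d_*=\min\{d,\ \sqrt s/\kappa\}.
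\end{equation}
The task is to estimate $K$ and $\eta_1,\dots,\eta_K$. The lag $L$ is fixed, and all the other quantities above may vary with $n$.

\subsection{Summary of main contributions}

First, the statistical difficulty of the problem is governed by the changes alone. With no structure on $A_k[l]$ or $\Sigma$, the condition
\begin{equation}\label{eq:stat}
\Delta\gtrsim\frac{s\log(ep)+\log n}{\kappa^2}
\end{equation}
suffices to recover $K$ and to localize $\eta_k$ with error of order $(\kappa_k\wedge1)^{-2}$ (Corollary~\ref{cor}). Theorem~\ref{thm:lower} gives the corresponding lower bounds. More generally, $s\log(ep)$ can be replaced by the metric entropy of any given class of changes, provided that $\Delta$ also exceeds a multiple of their rank (Theorem~\ref{thm:dict}). These results answer both questions of \cite{wang2019} and show that their conjecture is false.

Second, we give a polynomial-time procedure, which does not know $s$, $d$, $\kappa$, $\Delta$ or $K$, with the same localization error under
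\begin{equation}\label{eq:comp}
\Delta\gtrsim\Big(\frac s{\kappa^2}+sd_*\Big)\log(np),\qquad\text{where}\quad sd_*=\min\Big\{sd,\ \frac{s^{3/2}}{\kappa}\Big\}
\end{equation}
(Theorem~\ref{thm:fast}). For $\log n\lesssim\log p$, this agrees with \eqref{eq:stat} whenever $d\kappa^2\lesssim1$.

Third, we show that the extra term $sd_*$ is necessary for statistics of low coordinate degree, up to a factor equal to the degree (Theorem~\ref{thm:ld}). For changes of constant size with no restriction on the rows, the statistical threshold therefore grows like $s$, while both our efficient procedure and the low-degree threshold grow like $s^{3/2}$.

\subsection{Related work}

For VAR processes, \cite{safikhani2022} and \cite{wang2019} treat sparse coefficient matrices, \cite{bai2023} treat low rank plus sparse matrices, and \cite{enikeeva2023} test for a change between two low rank matrices. \cite{cho2024} combine a factor model with a sparse VAR and scan Yule--Walker residuals. They allow pervasive factors and heavy tails, which we do not. In all these works the coefficient matrices are structured and are estimated. To our knowledge, no rates were known for unstructured coefficients with $p\gg n$. A localization error of order $\kappa^{-2}$ is known in sparse regression with dependent data \citep{xu2024}.

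In linear regression, dense coefficients are allowed by \cite{gao2022} when $p<n$, and by \cite{chokleyli2025} and \cite{choli2025} for general $p$. The last two papers scan the covariance between response and covariates. For sparse changes this succeeds in polynomial time under a condition that is linear in $s$. The argument relies on the covariance of the covariates being the same before and after the change, which fails for autoregressions, and Theorem~\ref{thm:ld} indicates that the linear condition does not carry over. For two samples, \cite{zhao2014} estimate a sparse difference of precision matrices directly, and \cite{wangma2021} estimate a difference of VAR coefficients through the difference of the stationary precision matrices. In Model~\ref{model} the latter difference is in general dense.

We borrow several ideas. Cross-correlating prewhitened series goes back to \cite{haugh1976}. Approximate inverses defined by entrywise constraints appear in \cite{cai2011} and \cite{javanmard2014}. Our filter construction uses iterate averaging \citep{polyak1992}, and its aim of being accurate only against a class of tests resembles that of \cite{hebert2018}. Local tests are aggregated from short to long intervals as in \cite{baranowski2019} and \cite{pilliat2023}. Statistics of low coordinate degree were proposed by \cite{hopkins2018} and developed by \cite{kunisky2024}. See \cite{wein2025} for the scope and limitations of low-degree lower bounds.

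\subsection{Notation}

For a matrix, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the entrywise norms, so that $\|\cdot\|_2$ is the Frobenius norm, with inner product $\langle\cdot,\cdot\rangle$. The operator and nuclear norms are $\|\cdot\|_{\op}$ and $\|\cdot\|_*$. For $S\subset\{1,\dots,p\}$, $\Pi_S$ is the coordinate projection. A \emph{filter} is a matrix power series $V(z)=\sum_{h\ge0}V_hz^h$. We write $(VX)_t=\sum_hV_hX_{t-h}$ and $\|V\|_2^2=\sum_h\|V_h\|_2^2$. Intervals of time consist of integers, and the \emph{segments} are the intervals $[\eta_k,\eta_{k+1})$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $L$ and on the constant $M$ in Assumption~\ref{ass}.

\section{Methods}\label{sec:methods}

The procedure has three steps: learn two filters near each candidate location, scan the covariances of the filtered series, and refine the detected locations. It has two versions, which differ in a seminorm $\cN$ on $\R^{p\times p}$ and in two numbers $\ell$ and $r$.
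\begin{itemize}
\item The \emph{entrywise version} has $\cN(N)=\|N\|_\infty$, $\ell=\log(np)$ and $r=0$.
\item The \emph{dictionary version} takes as input a finite set $\cU\subset\R^{p\times p}$ of matrices with unit Frobenius norm and rank at most $r$. Let $\Pi_U$ be the orthogonal projection onto the sum of the row and column spaces of $U$. We set $\cN(N)=\max_{U,U'\in\cU}\|\Pi_UN\Pi_{U'}\|_{\op}$ and $\ell=\log(np|\cU|)$.
\end{itemize}
For a row of $p\times p$ blocks, $\cN$ denotes the maximum over the blocks. The tuning constants $\beta>1$, $R$, $C_0$, $C_\tau$ and the integers $q\ge L$ and $T$ depend only on $M$ and $L$. They are fixed in Appendix~\ref{app:upper}.

\subsection{Learning filters by projected averaging}

A \emph{window} is a pair $(t_0,m)$ such that $m\ge C_0(r+\ell)$ is a power of two, $t_0$ is a multiple of $m$, and the \emph{span} $[t_0-3m,t_0+3m]$ lies in $[1,n]$. Its left and right \emph{flanks} are $[t_0-3m,t_0-2m)$ and $(t_0+2m,t_0+3m]$. In each flank, take $2T+2$ consecutive intervals of length $b=\lfloor m/(2T+2)\rfloor$, and call the even-numbered ones the \emph{batches} $\cB_0,\dots,\cB_T$.

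Let $Z_t=(X_{t-1}^\top,\dots,X_{t-q}^\top)^\top$, $\Lambda=\mathrm{diag}(I,\beta I,\dots,\beta^{q-1}I)$ and
\[
\cW=\{W=(W_0,\dots,W_{q-1})\in\R^{p\times pq}:\ \|W\Lambda\|_{\op}\le R\}.
\]
On each flank put
\[
\widehat\bG_j=\frac1b\sum_{t\in\cB_j}Z_tZ_t^\top,\qquad
\widehat F_j=\begin{cases}b^{-1}\sum_{t\in\cB_j}X_tZ_t^\top&\text{on the left flank},\\ (I,0,\dots,0)&\text{on the right flank}.\end{cases}
\]
Starting from $W^{(0)}=0$, compute
\begin{equation}\label{eq:iter}
W^{(j+1)}\in\argmin_{W\in\cW}\ \cN\Big(W-W^{(j)}+M^{-1}\big(W^{(j)}\widehat\bG_j-\widehat F_j\big)\Big),\qquad 0\le j<T.
\end{equation}
Any fixed measurable rule that attains the minimum up to an additive $1/n$ may be used. Let $\overline W^{-}$ and $\overline W^{+}$ be the values of $T^{-1}\sum_{j<T}W^{(j)}$ on the left and right flanks, and define
\begin{equation}\label{eq:filters}
\Phi(z)=I-\sum_{h<q}\overline W^{-}_hz^{h+1},\qquad \Psi(z)=\sum_{h<q}\overline W^{+}_hz^h.
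\end{equation}
Step \eqref{eq:iter} is a gradient step followed by a projection, in the weak seminorm $\cN$, onto an operator norm ball. No sparsity is imposed on $W$.

\subsection{Scanning filtered covariances}

For each window, form the $p\times p(L+q)$ matrices
\[
G_t=(\Phi X)_t\,\big((\Psi X)_{t-1}^\top,\dots,(\Psi X)_{t-L}^\top,\ X_{t-1}^\top,\dots,X_{t-q}^\top\big).
\]
Given the filters, $G_t$ depends only on $X_{t-2q},\dots,X_t$. Let $\widehat\mu_-$ and $\widehat\mu_+$ be the averages of $G_t$ over the last batch of the left and right flanks. Put $\widehat\Theta=\widehat\mu_+-\widehat\mu_-$ and $\tau=C_\tau\sqrt{\ell/m}$.
\begin{itemize}
\item In the entrywise version, an \emph{atom} is a $p\times p(L+q)$ matrix with one entry equal to $1$ and the others zero. The window \emph{fires} if $\|\widehat\Theta\|_\infty>\tau$. In that case, $\widehat U$ is obtained from $\widehat\Theta$ by setting the entries of modulus at most $\tau$ to zero and rescaling to unit Frobenius norm.
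\item In the dictionary version, an \emph{atom} has a member of $\cU$ in one of its first $L$ blocks and zeros elsewhere. Let $\widehat U$ maximize $\langle U,\widehat\Theta\rangle$ over the atoms. The window \emph{fires} if $\langle\widehat U,\widehat\Theta\rangle>\tau$.
\end{itemize}
Go through the firing windows in order of nondecreasing $m$, and keep a window if its span is disjoint from the spans of those already kept. Let $\widehat K$ be the number kept and let $\widetilde\eta_1<\dots<\widetilde\eta_{\widehat K}$ be their centers $t_0$.

\subsection{Local refinement}

Let $\widetilde\Delta$ be the smallest gap in the sequence $1,\widetilde\eta_1,\dots,\widetilde\eta_{\widehat K},n+1$, and let $m$ be the power of two in $(\widetilde\Delta/16,\widetilde\Delta/8]$. For each $k$, let $t_0$ be a multiple of $m$ nearest to $\widetilde\eta_k$. If $(t_0,m)$ is not a firing window, put $\widehat\eta_k=\widetilde\eta_k$. Otherwise use that window to form the scalar series
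\[
y_j=\big\langle\widehat U,\ G_j-(\widehat\mu_-+\widehat\mu_+)/2\big\rangle,\qquad j\in[t_0-m,t_0+m],
\]
and let $\widehat\eta_k$ minimize
\begin{equation}\label{eq:refine}
\mathcal L(t)=\max\Big\{\max_u\sum_{j=u}^{t-1}y_j,\ \ \max_u\sum_{j=t+2q}^{u}(-y_j)\Big\}.
\end{equation}
Here $t$ and $u$ range over $[t_0-m,t_0+m]$, and empty sums are zero. At the true change point, $\mathcal L$ omits the $2q$ terms that mix the two regimes.

There are at most $n$ windows. In the entrywise version, each requires $2T$ semidefinite programs \eqref{eq:iter}, so the whole procedure runs in time polynomial in $n$ and $p$.

\section{Consistency and optimality of the change point estimators}

\subsection{Assumptions}

Our only condition on the regimes is the spectral density condition of \cite{wang2019}, with the factor $2\pi$ absorbed.

\begin{assumption}\label{ass}
For a constant $M\ge1$, all $k$ and all $\theta\in(-\pi,\pi]$,
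\[
M^{-1}I\preceq\sum_{h\in\mathbb Z}\Cov\big(X^{(k)}_{h},X^{(k)}_0\big)e^{-\imath h\theta}\preceq MI.
\]
\end{assumption}

It holds with a dimension-free $M$ if, for instance, $\sum_l\|A_k[l]\|_{\op}$ is bounded away from $1$ from below and the eigenvalues of $\Sigma$ are bounded away from $0$ and $\infty$. In Example~\ref{ex} one can take $M=16$.

\subsection{Guarantees for the two versions}

\begin{theorem}[Polynomial time]\label{thm:fast}
Assume Model~\ref{model} and Assumption~\ref{ass}. There are tuning constants and constants $C_{\mathrm{SNR}},C_{\mathrm{loc}}$, all depending only on $M$ and $L$, for which the entrywise version has the following properties. If $K=0$, then $\PP(\widehat K=0)\ge1-1/n$. If $K\ge1$ and
\begin{equation}\label{eq:snr1}
\Delta\ge C_{\mathrm{SNR}}\big(s/\kappa^2+sd_*\big)\log(np),
\end{equation}
then for every $\alpha\in(0,1)$ and every nonempty $\mathcal K\subset\{1,\dots,K\}$,
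\begin{equation}\label{eq:main}
\PP\Big\{\widehat K=K\ \text{ and }\ |\widehat\eta_k-\eta_k|\le\frac{C_{\mathrm{loc}}\log(2|\mathcal K|/\alpha)}{(\kappa_k\wedge1)^2}\ \text{ for all }k\in\mathcal K\Big\}\ge1-\alpha-\frac1n .
\end{equation}
\end{theorem}

We compare this with \cite{wang2019} on their own class, where $s\le Ld_0$.
\begin{itemize}
\item Condition \eqref{eq:snr1} follows from $\Delta\kappa^2\gtrsim d_0^{3/2}\log(np)$. This weakens their condition by a factor of at least $K\sqrt{d_0}$.
\item Taking $\mathcal K=\{k\}$ gives an error $O_{\PP}(\kappa^{-2})$, free of $p$, $d_0$ and $n$. Taking $\alpha=1/n$ gives a uniform error of order $\log(n)/\kappa^2$. Hence the rate $d_0\log(n\vee p)/\kappa^2$ is not minimax when $d_0\to\infty$.
\end{itemize}

\begin{theorem}[General structure]\label{thm:dict}
Assume Model~\ref{model} and Assumption~\ref{ass}. There is $\epsilon_0>0$, depending only on $M$ and $L$, with the following property. Suppose that for every nonzero $D_k[l]$, the matrix $D_k[l]/\|D_k[l]\|_2$ is within Frobenius distance $\epsilon_0$ of a member of $\cU$. Then Theorem~\ref{thm:fast} holds for the dictionary version, with \eqref{eq:snr1} replaced by
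\begin{equation}\label{eq:snr2}
\Delta\ge C_{\mathrm{SNR}}\big(\log(np|\cU|)/\kappa^2+r\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Assume Model~\ref{model} and Assumption~\ref{ass}. For a suitable $\cU$, the dictionary version satisfies \eqref{eq:main} in each of the following cases.
\begin{itemize}
\item[(a)] The sparsity $s$ is given, and $\Delta\kappa^2\ge C\{s\log(ep)+\log n\}$.
\item[(b)] For given $r$ and $a$, each $D_k[l]$ has rank at most $r$ and is supported on an unknown $a\times a$ submatrix, and $\Delta\kappa^2\ge C\{ar+a\log(ep/a)+\log n\}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), take the union, over supports of size $s\wedge p^2$, of $\epsilon_0$-nets of the unit sphere. Then $|\cU|\le(3p^2/\epsilon_0)^s$ and $r\le s$. For (b), the $a\times a$ matrices with unit norm and rank at most $r$ have an $\epsilon_0$-net of size at most $(9/\epsilon_0)^{(2a+1)r}$ \citep[Lemma~3.1]{candes2011}, and there are at most $(ep/a)^{2a}$ submatrices.
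\end{proof}

\begin{remark}[Unobserved series]
Theorems~\ref{thm:fast} and \ref{thm:dict} remain true if $X$ consists of $p$ coordinates of a system of arbitrary dimension that satisfies Model~\ref{model} and Assumption~\ref{ass}, provided that the changes are supported on the observed block. Indeed, the proofs use the autoregressive structure only through Lemma~\ref{lem:basic}. That lemma passes to the observed coordinates when $H$ is replaced by its observed block.
\end{remark}

\subsection{Statistical and computational lower bounds}

Let $\PP_0$ be the law of standard Gaussian white noise, which has $K=0$. In this subsection $s$, $d$, $\kappa$ and $\Delta$ are given numbers, and $d_*$ is as in \eqref{eq:dstar}. Let $\mathcal P$ be the set of laws in Model~\ref{model} with $L=1$, independent segments and $K\ge1$, such that the spacing is at least $\Delta$, and each change has norm $\kappa$ and at most $s$ nonzero entries, at most $d$ of them in any row. We also require Assumption~\ref{ass} with $M$ equal to a sufficiently large absolute constant.

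\begin{theorem}\label{thm:lower}
Let $p\ge16$, $1\le d\le s\le p^{1/3}$, $\kappa\le1/3$ and $n\ge2\Delta$.
\begin{itemize}
\item[(a)] If $18\Delta\kappa^2\le\max\{s\log p,\ \log(\lfloor n/\Delta\rfloor-1)\}$, then every estimator $\widehat K$ satisfies
\[
\PP_0(\widehat K\ne0)+\sup_{\PP\in\mathcal P}\PP(\widehat K=0)\ge1-Cp^{-1/12}.
\]
\item[(b)] Let $n\ge3\Delta$ and $h=\min\{\Delta,\lfloor(48\kappa^2)^{-1}\rfloor\}$. For every estimator $\widehat\eta$ there is $\PP\in\mathcal P$ with $K=1$ and $\PP(|\widehat\eta-\eta_1|\ge h/2)\ge1/4$.
\end{itemize}
\end{theorem}

The proof is a standard argument that uses only sparse perturbations of white noise. Together with Corollary~\ref{cor}(a), it shows that for $s\le p^{1/3}$ and $\log n\lesssim s\log p$ the critical spacing is $s\log(p)/\kappa^2$, whether the baseline system is known or arbitrary.

For the computational bound, regard the data as $p$ scalar time series. A statistic $F\in L^2(\PP_0)$ has \emph{coordinate degree} at most $J$ if it is a sum of square-integrable functions, each depending on at most $J$ of these series. Every polynomial of degree $J$ in the data has this form.

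\begin{theorem}\label{thm:ld}
Let $p\ge16$, $1\le d\le s\le p^{1/7}$, $\kappa\le1/3$ and $n=2\Delta$. There is a mixture $\PP_1$ of laws in $\mathcal P$, each with a single change at $\Delta+1$, such that every $F$ of coordinate degree at most
\[
J\le c\min\Big\{\frac{sd_*\log p}{\Delta},\ \sqrt{sd_*}\Big\}
\]
satisfies $|\E_1F-\E_0F|\le Cp^{-1/28}\sqrt{\Var_0F}$. The constants $c$ and $C$ are absolute.
\end{theorem}

For example, let $\kappa=1/3$, $d=s$, $p=s^7$ and $\Delta\asymp s^{\gamma}$ with $1<\gamma<3/2$. As $s\to\infty$, the dictionary version localizes the change with error $O_{\PP}(1)$. Yet no polynomial of degree $s^{3/2-\gamma}$ separates the data from white noise, even though the location of the change is known. For $\gamma>3/2$, the polynomial-time version succeeds.

Theorem~\ref{thm:ld} is unconditional, but it concerns a restricted class of statistics. It is evidence, and not a proof, that all polynomial-time procedures need the term $sd_*$. The laws used in its proof have a non-spherical $\Sigma$.

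\section{Sketch of the proofs}\label{sec:sketch}

\subsection*{The upper bounds}

Call a window \emph{clean} if each of its flanks lies within one segment. Write $X$ and $X'$ for the stationary processes of its left and right flanks. In all population quantities below, the filters are treated as fixed. Let $\mu_-$ and $\mu_+$ be the means of $G_t$ under $X$ and $X'$, and write
\[
\Theta=\mu_+-\mu_-=(\Theta_1,\dots,\Theta_L,\ \Xi_1,\dots,\Xi_q).
\]

\begin{definition}
The \emph{residual matrices} of $(\Phi,\Psi)$ are
\[
P_h=\Cov\big((\Phi X)_t,X_{t-h}\big),\ h\ge1,\qquad Q_h=\Cov\big((\Psi X')_t,X'_{t-h}\big)-I\,\mathbf 1\{h=0\},\ h\ge0 .
\]
The filters are \emph{$(\lambda,\epsilon)$-accurate} if every residual matrix can be written as $N+E$ with $\cN(N)\le\lambda$ and $\|E\|_{\op}\le\epsilon$.
\end{definition}

Suppose that $L=1$ and that the regimes differ by $D$. Driving $X$ and $X'$ by the same innovations gives the exact identity
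\begin{equation}\label{eq:idsimple}
\Theta_1=D+\sum_{h\ge0}B_hDQ_h^\top+\sum_{h\ge0}P_{h+2}D^\top B_h'^{\top},
\end{equation}
where $B_h$ and $B'_h$ are unknown matrices that decay geometrically in operator norm. The residual matrices cannot be expected to be small in operator norm when $p\gg n$. But each appears next to $D$, so accuracy in a weak seminorm is enough. The first proposition says that this weak accuracy can always be learned.

\begin{proposition}\label{prop:filter}
There are $\beta$ and $R$, depending only on $M$ and $L$, such that the following holds. For every $\epsilon>0$ one can choose $q$, $T$, $C_\tau$, $C_0$ and $C_\lambda$, depending only on $M$, $L$ and $\epsilon$, with $\beta^{-q}\le\epsilon$, so that each clean window satisfies, with probability at least $1-2n^{-4}$:
\begin{itemize}
\item[(i)] the filters are $(\lambda,\epsilon)$-accurate, where $\lambda=C_\lambda\sqrt{(r+\ell)/m}$;
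\item[(ii)] $|\langle U,\widehat\mu_\pm-\mu_\pm\rangle|\le\tau/8$ for both signs and every atom $U$.
\end{itemize}
\end{proposition}

The second proposition is deterministic.

\begin{proposition}\label{prop:signal}
There are $\epsilon_0,c_0\in(0,1)$, depending only on $M$ and $L$, such that the following holds. Let $X$ and $X'$ be the regimes before and after $\eta_k$, and let $q\ge L$ satisfy $\beta^{-q}\le\epsilon_0$. Let $(\Phi,\Psi)$ be $(\lambda,\epsilon_0)$-accurate filters of the form \eqref{eq:filters} with $\overline W^\pm\in\cW$.
\begin{itemize}
\item[(a)] In the dictionary version, if $\cU$ is as in Theorem~\ref{thm:dict} and $\lambda\le\epsilon_0$, then $\langle U,\Theta\rangle\ge c_0\kappa_k$ for some atom $U$.
\item[(b)] In the entrywise version, if $\lambda\sqrt{sd_*}\le\epsilon_0$, then some set of at most $q(s+\kappa^2sd_*)$ entries of $\Theta$ has Euclidean norm at least $c_0\kappa_k$.
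\end{itemize}
\end{proposition}

The exponent $3/2$ comes from a dichotomy in part (b). Rows of $D$ with at most $a$ nonzero entries are handled by \eqref{eq:idsimple} once $m\gtrsim sa\ell$. There are at most $s/a$ other rows. Their effect appears in $O(s^2/a)$ entries of the blocks $\Xi$, and is visible once $m\gtrsim s^2\ell/(a\kappa^2)$. The two requirements balance at $a=\sqrt s/\kappa$.

Given the two propositions, $\widehat U$ reduces the problem to a mean change of order $\kappa_k$ in a scalar series, which yields \eqref{eq:main}.

\subsection*{The computational lower bound}

We build a small nilpotent system in which the direct effect of the change on the lag-one covariance is cancelled exactly by feedback. What remains is spread out by a Hadamard matrix. After embedding the system in $\R^p$, every entry of every autocovariance is within $O\{(sd_*)^{-1/2}\}$ of its white noise value. A small set of series then carries too little evidence to offset the low probability that it lies in the embedded system.

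\section{Conclusions}

Changes in a stable autoregression can be localized without estimating the autoregression. For sparse changes, the sample size and the localization error have the same order as when the baseline system is known. The price of the unknown dynamics is the term $\min\{sd,s^{3/2}/\kappa\}$, which is sufficient in polynomial time and necessary for statistics of low coordinate degree.

Several questions remain. We do not know whether this barrier follows from a reduction from planted clique, or whether it persists when $\Sigma=\sigma^2I$. Our bounds do not improve when the jumps grow beyond constant size, and Assumption~\ref{ass} excludes unit roots and pervasive factors. The tuning constants given by the proofs are conservative, and we have not studied their practical calibration.

\appendix

\section{Proofs of Theorems~\ref{thm:fast} and \ref{thm:dict}}\label{app:upper}

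The constants are chosen in the following order: $\beta$ and $R$; then $\epsilon_0$ and $c_0$; then $q$ and $T$; then $C_\lambda$ and $C_\tau$; then $C_0$; and finally $C_{\mathrm{SNR}}$ and $C_{\mathrm{loc}}$. In Steps 1 and 2 of Section~\ref{app:filter}, and throughout Section~\ref{app:signal}, the constants $C$ do not depend on $q$, $T$ or $\epsilon_0$. The auxiliary lemmas are in Appendix~\ref{app:tech}.

\subsection{Proof of Proposition~\ref{prop:filter}}\label{app:filter}

Consider one flank. Let $\Gamma(h)$ be the lag-$h$ autocovariance of its regime, and put $\bG=\E\widehat\bG_j$ and $F=\E\widehat F_j$. Define
\[
\mathcal T(W)=W-M^{-1}(W\bG-F),\qquad \widehat{\mathcal T}_j(W)=W-M^{-1}(W\widehat\bG_j-\widehat F_j).
\]

\paragraph{Step 1: $\mathcal T$ maps $\cW$ into itself.}
By Lemma~\ref{lem:basic}, $\|\Gamma(h)\|_{\op}\le C\rho^{|h|}$ and $M^{-1}I\preceq\bG\preceq MI$. The $(i,j)$ block of $\Lambda^{-1}\bG\Lambda-\bG$ is $(\beta^{j-i}-1)\Gamma(j-i)$. Fix $\beta\in(1,\rho^{-1/2}]$ so close to $1$ that, summing over block diagonals,
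\[
\|\Lambda^{-1}\bG\Lambda-\bG\|_{\op}\le\sum_{h\in\mathbb Z}C\rho^{|h|}(\beta^{|h|}-1)\le\frac1{2M}.
\]
Then $\|I-M^{-1}\Lambda^{-1}\bG\Lambda\|_{\op}\le1-1/(2M^2)$. Also $\|F\Lambda\|_{\op}\le C_F$, where $C_F=1+\sum_{h\ge0}C\beta^h\rho^{h+1}$. Put $R=2MC_F$. For $W\in\cW$,
\[
\|\mathcal T(W)\Lambda\|_{\op}=\big\|W\Lambda(I-M^{-1}\Lambda^{-1}\bG\Lambda)+M^{-1}F\Lambda\big\|_{\op}\le R\Big(1-\frac1{2M^2}\Big)+\frac{C_F}M=R .
\]

\paragraph{Step 2: averaging.}
Suppose that on both flanks
\begin{equation}\label{eq:noise}
\cN\big(\widehat{\mathcal T}_j(W^{(j)})-\mathcal T(W^{(j)})\big)\le\frac{\lambda}{3M},\qquad 0\le j<T.
\end{equation}
We take $C_\lambda\ge3M$, so that $1/n\le\lambda/(3M)$. By Step 1, $\mathcal T(W^{(j)})$ is feasible in \eqref{eq:iter}. By the triangle inequality, $N^{(j)}=W^{(j+1)}-\mathcal T(W^{(j)})$ therefore satisfies $\cN(N^{(j)})\le\lambda/M$. Summing
\[
W^{(j+1)}-W^{(j)}=N^{(j)}-M^{-1}(W^{(j)}\bG-F)
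\]
over $j<T$ gives
\begin{equation}\label{eq:telescope}
\overline W\bG-F=\frac MT\sum_{j<T}N^{(j)}-\frac MTW^{(T)} .
\end{equation}
The first term on the right has seminorm at most $\lambda$. The second has operator norm at most $MR/T$. The blocks of $\overline W\bG-F$ are $-P_1,\dots,-P_q$ on the left flank and $Q_0,\dots,Q_{q-1}$ on the right flank.

For the remaining lags, note that $\overline W\in\cW$ by convexity. Hence the $a$th coefficients of $\Phi$ and $\Psi$ have operator norm at most $C\beta^{-a}$. Since $\beta\rho<1$, we have $\sum_{a\ge0}\beta^{-a}\rho^{|h-a|}\le C\beta^{-h}$, and so
\begin{equation}\label{eq:resdecay}
\|P_h\|_{\op}\le C\beta^{-h},\qquad\|Q_h\|_{\op}\le C\beta^{-h}.
\end{equation}
Choose $q\ge L$ and $T$ such that $\max\{1,C\}\beta^{-q}\le\epsilon$ and $MR/T\le\epsilon$. Then \eqref{eq:noise} implies (i).

\paragraph{Step 3: probability bounds.}
Enlarge each batch by the $2q$ times preceding it. For large $C_0$ we have $b\ge4q$ and $b\ge m/(4T+4)$. The enlarged batches then lie in the flanks, at mutual distance at least $b/2$. Since $m\ge C_0\log(np)$, Lemma~\ref{lem:decouple} lets us treat them as independent, at a cost of $n^{-4}$ in probability when $C_0$ is large. Then $W^{(j)}$ is independent of the $j$th enlarged batch, and both filters are independent of the last enlarged batch of each flank.

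Let $\mathcal V$ be the standard basis in the entrywise version. In the dictionary version, let it be the union over $U\in\cU$ of $1/4$-nets of the unit sphere in the range of $\Pi_U$, so that $|\mathcal V|\le9^{2r}|\cU|$. In both cases $\cN(N)\le2\max_{x,y\in\mathcal V}|x^\top Ny|$ and $|\mathcal V|^2\le e^{9(r+\ell)}$.

Let $N$ be a block of $\widehat{\mathcal T}_j(W^{(j)})-\mathcal T(W^{(j)})$. Given $W^{(j)}$, the variable $x^\top Ny$ is a centered average over $\cB_j$ of a quadratic form whose matrix has Frobenius norm at most $R+1$. By Lemma~\ref{lem:hw}, \eqref{eq:noise} fails with probability at most
\[
4qT\exp\{9(r+\ell)-cb\min(\lambda^2,\lambda)\}.
\]
Similarly, given the filters, $\langle U,G_t\rangle$ is a quadratic form in $(X_{t-2q},\dots,X_t)$ with Frobenius norm at most $C\|U\|_2$. There are at most $2qe^{2\ell}$ atoms, so (ii) fails with probability at most $8q\exp\{2\ell-cb\min(\tau^2,\tau)\}$. Take $C_\lambda$ and $C_\tau$ large, and then $C_0\ge\max\{C_\lambda^2,C_\tau^2\}$, so that $\lambda,\tau\le1$. The two bounds then sum to at most $n^{-4}$. \qed

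\subsection{Proof of Proposition~\ref{prop:signal}}\label{app:signal}

In this proof we write $D_j$ for $D_k[j]$ and put $D(z)=\sum_{j=1}^LD_jz^j$. The letter $Y$ denotes an arbitrary residual matrix. By \eqref{eq:resdecay}, which uses only $\overline W^\pm\in\cW$, we have $\|Y\|_{\op}\le C$.

\paragraph{Step 1: two identities.}
The matrix $\Theta$ depends only on the separate laws of $X$ and $X'$, so we may drive both processes by the same innovations. Let $H$ and $H'$ be their transfer functions, as in Lemma~\ref{lem:basic}, and put $B=\Phi H$ and $B'=\Psi H'$. Then
\[
B_0=I,\qquad\|B_h\|_{\op}+\|B'_h\|_{\op}\le C\beta^{-h}.
\]
By Lemma~\ref{lem:basic}(c), $\Phi(X'-X)=BDX'$ and $\Psi(X'-X)=B'DX$. Therefore
\[
\Theta_l=\Cov\big((BDX')_t,(\Psi X')_{t-l}\big)+\Cov\big((\Phi X)_t,(B'DX)_{t-l}\big).
\]
For $j\ge l$ and $h\ge0$, we have $\Cov(X'_{t-h-j},(\Psi X')_{t-l})=Q_{h+j-l}^\top+I\,\mathbf 1\{h=0,j=l\}$. Expanding the filters gives
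\begin{align}
\Theta_l={}&D_l+\sum_{j<l}\sum_{h\ge0}B_hD_j\Cov\big(X'_{t-h-j},(\Psi X')_{t-l}\big)\nonumber\\
&+\sum_{j\ge l}\sum_{h\ge0}B_hD_jQ_{h+j-l}^\top+\sum_{j}\sum_{h\ge0}P_{l+h+j}D_j^\top B_h'^\top.\label{eq:id1}
\end{align}
In the same way, for $1\le a\le q$,
\begin{equation}\label{eq:id2}
\Xi_a=\Cov\big((BDX')_t,X'_{t-a}\big)+\sum_j\sum_{h\ge0}P_{a+h+j}D_j^\top H_h'^\top .
\end{equation}

\paragraph{Step 2: choice of a lag.}
For $U\in\R^{p\times p}$ with $\|U\|_2=1$, put
\[
\err(U)=\sup_{Y,j}\max\big\{\|UYD_j^\top\|_*,\ \|U^\top YD_j^\top\|_*\big\}.
\]
By trace duality,
\[
|\langle U,B_hD_jY^\top\rangle|\le\|B_h\|_{\op}\|UYD_j^\top\|_*,\qquad
|\langle U,YD_j^\top B_h'^\top\rangle|\le\|B'_h\|_{\op}\|U^\top YD_j^\top\|_*.
\]
The covariances in the first line of \eqref{eq:id1} have operator norm at most $C$. Hence, for a constant $C_1\ge1$,
\[
|\langle U,\Theta_l-D_l\rangle|\le C_1\sum_{j<l}\|D_j\|_2+C_1\err(U).
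\]
Let $\omega=1/(8C_1)$, and from now on let $l$ maximize $\omega^l\|D_l\|_2$. Then $\|D_j\|_2\le\omega^{l-j}\|D_l\|_2$ for all $j$. It follows that $C_1\sum_{j<l}\|D_j\|_2\le\|D_l\|_2/4$ and that $\|D_l\|_2\ge c_1\kappa_k$, where $c_1=\omega^L/\sqrt L$. Consequently,
\begin{equation}\label{eq:criterion}
\langle U,D_l\rangle\ge\tfrac34\|D_l\|_2\ \text{ and }\ \err(U)\le\frac{c_1\kappa_k}{4C_1}\quad\Longrightarrow\quad\langle U,\Theta_l\rangle\ge\frac{c_1\kappa_k}4 .
\end{equation}

\paragraph{Step 3: proof of (a).}
For each nonzero $D_j$, write $D_j=\|D_j\|_2(U_j+E_j)$ with $U_j\in\cU$ and $\|E_j\|_2\le\epsilon_0$. Take $U=U_l$. Then $\langle U,D_l\rangle\ge(1-\epsilon_0)\|D_l\|_2$. The nuclear norm of a product of two matrices is at most the product of their Frobenius norms, so
\[
\|UYD_j^\top\|_*\le\kappa_k\big(\|\Pi_UY\Pi_{U_j}\|_{\op}+\epsilon_0\|Y\|_{\op}\big)\le\kappa_k(\lambda+\epsilon_0+C\epsilon_0).
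\]
The same bound holds with $U^\top$ in place of $U$. For small $\epsilon_0$, \eqref{eq:criterion} proves (a).

\paragraph{Step 4: preparation for (b).}
Let $Z\in\R^{p\times p}$ have at most $a$ nonzero entries in each row. If $\|N\|_\infty\le\lambda$, then $|(NZ^\top)_{ii'}|\le\lambda\sqrt a\,\|Z_{i'\cdot}\|_2$. Hence, for any index set $S'$,
\begin{equation}\label{eq:rowsparse}
\|\Pi_{S'}YZ^\top\|_2\le\big(\lambda\sqrt{a|S'|}+\epsilon_0\big)\|Z\|_2 .
\end{equation}
Let $S$ be the set of indices of the nonzero rows and columns of the $D_j$, so that $|S|\le2s$. Let $\cH$ be the set of rows of $(D_1,\dots,D_L)$ with more than $d_*$ nonzero entries. If $d_*=d$, then $\cH$ is empty. Otherwise $d_*=\sqrt s/\kappa$ and $|\cH|\le s/d_*$. In both cases,
\begin{equation}\label{eq:heavy}
|\cH|\le\kappa^2d_*\le d_* .
\end{equation}
Define the filter $V(z)=\Pi_{\cH}B(z)D(z)=\sum_{a\ge1}V_az^a$. Each $V_a$ has at most $|\cH|$ nonzero rows and at most $s$ nonzero columns, and $\|V_a\|_2\le C\beta^{-a}\kappa_k$. We distinguish two cases according to the size of $V$.

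\paragraph{Step 5: $V$ is small.}
Put $D_j^\circ=(I-\Pi_\cH)D_j$, which has at most $d_*$ nonzero entries in each row. Since $B_0=I$,
\[
D_j=D_j^\circ+V_j-\sum_{i<j}\Pi_\cH B_{j-i}D_i,\qquad 1\le j\le L.
\]
Let $e_j=\sup_Y\|\Pi_SYD_j^\top\|_2$. By \eqref{eq:rowsparse},
\[
e_j\le\big(\lambda\sqrt{2sd_*}+\epsilon_0\big)\kappa_k+C\|V\|_2+C\sum_{i<j}e_i .
\]
By induction on $j$, we get $\max_je_j\le C_2(\epsilon_0\kappa_k+\|V\|_2)$ for a constant $C_2$.

Take $U=D_l/\|D_l\|_2$. Since $U=U\Pi_S$ and $U^\top=U^\top\Pi_S$, we have $\err(U)\le\max_je_j$. Put $\epsilon_1=c_1/(8C_1C_2)$ and require $\epsilon_0\le\epsilon_1$. If $\|V\|_2\le\epsilon_1\kappa_k$, then \eqref{eq:criterion} applies. As $U$ has at most $s$ nonzero entries, (b) follows in this case.

\paragraph{Step 6: $V$ is large.}
Suppose that $\|V\|_2>\epsilon_1\kappa_k$, and let $\widetilde V=\sum_{a\le q}V_az^a$. Then $\|V-\widetilde V\|_2\le C\beta^{-q}\kappa_k\le C\epsilon_0\kappa_k$. The vector $(\widetilde VX')_t$ is supported on $\cH$. By Lemma~\ref{lem:basic}(b),
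\begin{align*}
\sum_{a\le q}\big\langle V_a,\Cov((BDX')_t,X'_{t-a})\big\rangle
&=\E\big\langle(VX')_t,(\widetilde VX')_t\big\rangle\\
&\ge M^{-1}\|V\|_2^2-M\|V\|_2\|V-\widetilde V\|_2\ \ge\ (\epsilon_1^2/M-C\epsilon_0)\kappa_k^2 .
\end{align*}
By \eqref{eq:rowsparse} and \eqref{eq:heavy}, $\|\Pi_\cH YD_j^\top\|_2\le(\lambda\sqrt{sd_*}+\epsilon_0)\kappa_k\le2\epsilon_0\kappa_k$. The contribution of the double sum in \eqref{eq:id2} to $\sum_{a\le q}\langle V_a,\Xi_a\rangle$ is therefore bounded in modulus by
\[
2L\epsilon_0\kappa_k\sum_a\|V_a\|_2\sum_h\|H_h'\|_{\op}\le C\epsilon_0\kappa_k^2 .
\]
For small $\epsilon_0$, we obtain $\sum_{a\le q}\langle V_a,\Xi_a\rangle\ge\epsilon_1^2\kappa_k^2/(2M)$. The matrix $(V_1,\dots,V_q)$ has Frobenius norm at most $C\kappa_k$ and at most $qs|\cH|\le q\kappa^2sd_*$ nonzero entries. The Cauchy--Schwarz inequality on its support proves (b). \qed

\subsection{Completion of the proofs}

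Apply Proposition~\ref{prop:filter} with $\epsilon=\epsilon_0$. Let $\mathcal E$ be the event that (i) and (ii) hold for every clean window. Then $\PP(\mathcal E^c)\le2n^{-3}$.

\paragraph{Step 1: which windows fire.}
If the span of a window lies in one segment, then $\Theta=0$, and by (ii) the window does not fire. This settles the case $K=0$.

Let $K\ge1$. Say that $(t_0,m)$ \emph{isolates} $\eta_k$ if $m$ is a power of two in $[\Delta/400,\Delta/7]$, $t_0$ is a multiple of $m$, and $|t_0-\eta_k|<m$. For large $C_{\mathrm{SNR}}$, such a pair is a clean window with flanks in the two segments adjacent to $\eta_k$. By \eqref{eq:snr1} or \eqref{eq:snr2}, its $\lambda$ satisfies the hypothesis of Proposition~\ref{prop:signal}. We claim that if (i) and (ii) hold for this window, then it fires, and $\widehat\delta=\langle\widehat U,\widehat\Theta\rangle$ satisfies
\begin{equation}\label{eq:witness}
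\widehat\delta\ge c_0\kappa_k/2,\qquad|\langle\widehat U,\widehat\mu_\pm-\mu_\pm\rangle|\le\widehat\delta/8 .
\end{equation}

In the dictionary version, \eqref{eq:snr2} gives $\tau<c_0\kappa_k/2$. Hence $\widehat\delta\ge c_0\kappa_k-\tau/4\ge c_0\kappa_k/2>\tau$, and the claim follows from (ii).

In the entrywise version, each entry of the thresholded $\widehat\Theta$ is within $5\tau/4$ of the corresponding entry of $\Theta$. Its Frobenius norm is therefore at least
\[
c_0\kappa_k-\tfrac54\tau\sqrt{q(s+\kappa^2sd_*)}\ge c_0\kappa_k/2,
\]
by \eqref{eq:snr1}. So the window fires, and this norm equals $\widehat\delta$. The retained entries exceed $\tau$ in modulus, so $\|\widehat U\|_1\le\widehat\delta/\tau$. Now (ii) gives the second part of \eqref{eq:witness}.

\paragraph{Step 2: the number of changes.}
Work on $\mathcal E$. Let $m_*$ be the largest power of two not exceeding $\Delta/200$. For each $k$, a window with $m=m_*$ isolates $\eta_k$ and so fires. Either it is kept, or its span meets that of a kept window with $m\le m_*$. In both cases some kept window with $m\le m_*$ has its whole span within distance $10m_*\le\Delta/20$ of $\eta_k$.

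The span of every firing window contains a change point, so the span just found contains $\eta_k$. These kept windows are distinct for different $k$. Since kept spans are disjoint, there are no others. Thus $\widehat K=K$ and $|\widetilde\eta_k-\eta_k|\le3\Delta/200$.

It follows that $|\widetilde\Delta-\Delta|\le0.03\Delta$. The window used to refine $\widetilde\eta_k$ thus has $\Delta/17\le m\le\Delta/7$ and $|t_0-\eta_k|\le m/2+3\Delta/200<m$. It is therefore one of at most four deterministic windows, all of which isolate $\eta_k$.

\paragraph{Step 3: localization.}
Fix one of these four windows. Put $\eta=\eta_k$ and $a=c_0(\kappa_k\wedge1)/8$. Suppose that (i) and (ii) hold for the window. By \eqref{eq:witness},
\[
\pm\big\langle\widehat U,\ \mu_\pm-(\widehat\mu_-+\widehat\mu_+)/2\big\rangle\ge3\widehat\delta/8\ge a .
\]
For $x\ge1$, consider the inequalities
\begin{equation}\label{eq:drift}
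\sum_{j=\eta-i}^{\eta-1}(-y_j)\ge\frac{ai}2-\frac xa,\qquad\sum_{j=\eta+2q}^{\eta+2q+i-1}y_j\ge\frac{ai}2-\frac xa,
\end{equation}
for all $i\ge0$ such that the indices lie in $[t_0-m,t_0+m]$.

The first family depends only on the enlarged batches and on the data in $[t_0-m-2q,\eta)$. Each of these sets lies in one segment, and they are at mutual distance at least $b/2$. By Lemma~\ref{lem:decouple}, we may treat them as independent at a cost of $n^{-4}$. Conditionally on the batches, $y_j$ is then a constant plus a fixed quadratic form with Frobenius norm at most $C$, and its mean is at most $-a$. By Lemmas~\ref{lem:hw} and \ref{lem:max}, the probability that (i) and (ii) hold and the first family fails is at most $Ce^{-cx}+n^{-4}$. The same argument, with the data in $[\eta,t_0+m]$, applies to the second family.

When \eqref{eq:drift} holds, $\mathcal L(\eta)\le x/a$. If $t>\eta+2q$, take $u=\eta+2q$ in the first maximum of \eqref{eq:refine}. If $t<\eta-2q$, take $u=\eta-1$ in the second. In both cases,
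\[
\mathcal L(t)\ge a(|t-\eta|-2q)/2-x/a .
\]
Hence every minimizer of $\mathcal L$ is within $2q+4x/a^2$ of $\eta$.

Take a union bound over $k\in\mathcal K$, the four windows and the two families, and let $x$ be a large constant times $\log(2|\mathcal K|/\alpha)$. The total failure probability is at most $\alpha+10n^{-3}\le\alpha+1/n$. This proves \eqref{eq:main} for both versions. \qed

\section{Proofs of the lower bounds}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $p'=\lfloor p/2\rfloor$ and $\delta=\kappa/\sqrt s$. For $S\subset\{1,\dots,p'\}$ with $|S|=s$, put $A_S=\delta\sum_{i\in S}e_{2i}e_{2i-1}^\top$, where the $e_i$ are the standard basis vectors. Take $\Sigma=I$. Under $A_S$, the pairs of coordinates $(2i-1,2i)$ are independent. For $i\in S$, the covariance matrix of the pair over $\Delta$ consecutive times is $I+E$, where
\[
\|E\|_{\op}\le\delta+\delta^2\le1/2,\qquad\|E\|_2^2\le3\Delta\delta^2 .
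\]

(a) Let $N=\lfloor n/\Delta\rfloor-1$. Draw $S$ and $j\in\{0,\dots,N-1\}$ uniformly and independently. Use the coefficient matrix $A_S$ on $(j\Delta,(j+1)\Delta]$ and the zero matrix elsewhere. This gives a mixture of laws in $\mathcal P$. Under $\PP_0$, the likelihood ratios for different $j$ are independent with mean one. By Lemma~\ref{lem:gauss}, the chi-square divergence of the mixture from $\PP_0$ is at most
\[
N^{-1}\big(\E e^{3\Delta\delta^2|S\cap S'|}-1\big),
\]
where $S'$ is an independent copy of $S$. A given set of size $i$ lies in $S'$ with probability at most $(s/p')^i$, so $\E(1+x)^{|S\cap S'|}\le(1+xs/p')^s$ for $x\ge0$.

If $18\Delta\kappa^2\le s\log p$, then $e^{3\Delta\delta^2}\le p^{1/6}$, and the divergence is at most $\exp(3p^{-1/6})-1$. Otherwise $s\log p<18\Delta\kappa^2\le\log N$, and it is at most $N^{-1}e^{3\Delta\kappa^2}\le N^{-5/6}\le p^{-5/6}$. In both cases the total variation distance is at most $Cp^{-1/12}$.

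(b) Fix $S$. Compare the two laws that switch from $A_S$ to $0$ at times $\Delta+1$ and $\Delta+1+h$. Both covariance matrices are at least $I/2$, and their difference has squared Frobenius norm at most $3h\kappa^2$. After whitening by one of them, the difference has squared norm at most $12h\kappa^2\le1/4$. By Lemma~\ref{lem:gauss}, the total variation distance is at most $1/2$. The claim follows from Le Cam's two-point argument. \qed

\subsection{Proof of Theorem~\ref{thm:ld}}

Note that $1\le d_*\le s$. Let $\nu$ be the largest power of four not exceeding $s/d_*$, and put $\bar d=\lfloor d_*\rfloor$ and $\delta=\kappa/(2\sqrt\nu)$. Since $\nu>s/(4d_*)$ and $\kappa^2d_*^2\le s$,
\begin{equation}\label{eq:params}
\nu\bar d\le s,\qquad\nu\bar d^{\,2}\ge sd_*/16,\qquad\delta^2\le\kappa^2d_*/s\le1/\bar d,\qquad\delta\le1/6 .
\end{equation}

\paragraph{Step 1: a small system.}
The matrix
\[
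Q_0=\frac12\begin{pmatrix}-1&-1&-1&-1\\1&-1&-1&1\\1&1&-1&-1\\1&-1&1&-1\end{pmatrix}
\]
is orthogonal and satisfies $Q_0+Q_0^\top=-I$. Hence $Q_0^2=Q_0^\top$. In this proof, $Q\in\R^{\nu\times\nu}$ denotes a tensor power of $Q_0$, with $Q=1$ if $\nu=1$. It is orthogonal, and all entries of $Q$ and of $Q^2=Q^\top$ have modulus $\nu^{-1/2}$.

Let $g_t,\zeta_t,a_t,b_t$ be independent standard Gaussian white noises in $\R^\nu$, and put $\sigma^2=3/4-8\delta^2\in[1/2,3/4]$. For either sign, define $\xi_t=(u_t,v_t,w_t,g_t)\in\R^{4\nu}$ by
\begin{align*}
v_t&=(Qg_{t-1}+g_t+\zeta_t)/\sqrt3,\\
u_t&=\pm\delta v_{t-1}-3Q(u_{t-1}-w_{t-1})+\sigma a_t,\\
w_t&=-3Q(u_{t-1}-w_{t-1})+\sigma a_t-b_t/6 .
\end{align*}
This is a VAR(1) process. Its coefficient matrix $A_\pm$ has bounded operator norm and satisfies $A_\pm^4=0$. Its innovation covariance $\Sigma_\xi$ does not depend on the sign, and its eigenvalues lie between two positive absolute constants. The process is therefore stable and satisfies Assumption~\ref{ass} with an absolute constant.

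Since $u_t-w_t=\pm\delta v_{t-1}+b_t/6$, we have
\[
u_t=\pm\delta x_t+\sigma a_t-Qb_{t-1}/2,\qquad\text{where }x_t=v_{t-1}-3Qv_{t-2}.
\]
Direct computation gives the following covariances:
\[
\begin{array}{c|cccc}
h&0&1&2&3\\\hline
\Cov(v_t,v_{t-h})&I&Q/3&0&0\\
\Cov(x_t,v_{t-h})&Q^\top/3&0&-8Q/3&-Q^2\\
\Cov(x_t,x_{t-h})&8I&Q/3&-Q^2&0
\end{array}
\]
All three vanish for $h>3$, and the second vanishes for $h<0$. The zero in the second row is the cancellation $I-3Q(Q^\top/3)=0$. Also $\Cov(u_t,u_t)=(8\delta^2+\sigma^2+1/4)I=I$.

Let $E_\xi(h)=\Cov(\xi_t,\xi_{t-h})-I\,\mathbf 1\{h=0\}$. By the table, the entries of its $(u,u)$, $(u,v)$ and $(v,v)$ blocks are bounded in modulus by $\delta^2/\sqrt\nu$, $3\delta/\sqrt\nu$ and $1/\sqrt\nu$, respectively, for every $h\in\mathbb Z$. The entries involving $w$ or $g$ are bounded by $C$. Since $A_\pm^4=0$, we have $E_\xi(h)=0$ for $|h|>3$.

\paragraph{Step 2: embedding.}
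Let the columns of $O\in\R^{p\times4\nu}$ be normalized indicator vectors of disjoint sets. These sets have size $1$ for the coordinates of $u$, size $\bar d$ for those of $v$, and size $s^2$ for those of $w$ and $g$. Their union $\mathcal S$ has at most $4s^3\le p$ elements. Put
\[
X_t=O\xi_t+(I-OO^\top)\zeta'_t,
\]
where $\zeta'$ is an independent standard Gaussian white noise in $\R^p$. This is a VAR(1) process with coefficient matrix $OA_\pm O^\top$ and innovation covariance $O\Sigma_\xi O^\top+I-OO^\top$. It again satisfies Assumption~\ref{ass} with an absolute constant.

Use the minus sign on $[1,\Delta]$ and, independently, the plus sign on $(\Delta,n]$. The change is $2\delta O_uO_v^\top$, where $O_u$ and $O_v$ are the columns belonging to $u$ and $v$. It has $\nu$ nonzero rows with $\bar d\le d$ nonzero entries each, and its norm is $2\delta\sqrt\nu=\kappa$. So this law belongs to $\mathcal P$. Let $\PP_1$ be its mixture over uniformly random permutations of the $p$ series.

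In each regime, the autocovariances of $X$ differ from those of white noise by $OE_\xi(h)O^\top$. By Step 1 and \eqref{eq:params}, every entry of this matrix is bounded in modulus by
\[
\max\Big\{\frac{\delta^2}{\sqrt\nu},\ \frac{3\delta}{\sqrt{\nu\bar d}},\ \frac1{\bar d\sqrt\nu},\ \frac Cs\Big\}\le\frac{C}{\sqrt{sd_*}}=:\mu .
\]

\paragraph{Step 3: the degree bound.}
Fix the permutation and a set $V$ of $j\le J$ series. Their $nj$ values have covariance matrix $I+E$, where each row of $E$ has at most $7j$ nonzero entries, each of modulus at most $\mu$. If the constant $c$ in the theorem is small enough, then
\[
\|E\|_{\op}\le7J\mu\le\tfrac12,\qquad\|E\|_2^2\le7nj^2\mu^2\le\tfrac{j}{14}\log p .
\]
By Lemma~\ref{lem:gauss}, the likelihood ratio of these series has $L^2(\PP_0)$ norm at most $p^{j/28}$.

Under $\PP_0$ the series are independent. The Hoeffding decomposition gives $F=\E_0F+\sum_{1\le|V|\le J}F_V$. Here the $F_V$ are orthogonal, $F_V$ depends only on the series in $V$, and integrating out any one of these series under $\PP_0$ gives zero. Given the permutation, a series outside the permuted set $\mathcal S$ is standard white noise, independent of all the others. So the conditional mean of $F_V$ vanishes unless $V$ is contained in that set, which has probability at most $(4s^3/p)^{|V|}$. In that case the conditional mean is at most $p^{|V|/28}\|F_V\|_{L^2(\PP_0)}$ in modulus. By the Cauchy--Schwarz inequality and $s^6\le p^{6/7}$,
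\begin{align*}
(\E_1F-\E_0F)^2&\le\Var_0(F)\sum_{j\ge1}\binom pj\Big(\frac{4s^3}p\Big)^{2j}p^{j/14}\\
&\le\Var_0(F)\big\{\exp(16p^{-1/14})-1\big\}\le Cp^{-1/14}\Var_0(F).
\end{align*}
This proves the theorem. \qed

\section{Technical lemmas}\label{app:tech}

\begin{lemma}\label{lem:basic}
Assume Model~\ref{model} and Assumption~\ref{ass}. For a regime $X$, let $A(z)=\sum_lA[l]z^l$ and $H(z)=(I-A(z))^{-1}$. There is $\rho\in(0,1)$, depending only on $M$ and $L$, such that the following hold.
\begin{itemize}
\item[(a)] $H_0=I$, $\|H_h\|_{\op}\le C\rho^h$, and $\|\Cov(X^{(k)}_t,X^{(k')}_u)\|_{\op}\le C\rho^{|t-u|}$ for all $k,k',t,u$.
\item[(b)] $M^{-1}\|V\|_2^2\le\E\|(VX)_t\|_2^2\le M\|V\|_2^2$ for every filter $V$ with $\|V\|_2<\infty$. In particular, the joint covariance matrix of $X$ at finitely many times has its spectrum in $[M^{-1},M]$.
\item[(c)] If $X$ and $X'$ are driven by the same innovations and $D(z)=A'(z)-A(z)$, then $X'-X=HDX'=H'DX$.
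\end{itemize}
\end{lemma}

\begin{proof}
Part (b) follows from Parseval's identity. Applying it to $v^\top\varepsilon_t=v^\top X_t-\sum_lv^\top A[l]X_{t-l}$ gives $\Sigma\succeq M^{-1}I$. Also $\Sigma\preceq\Cov(X_t,X_t)\preceq MI$.

On the unit circle, the matrix in Assumption~\ref{ass} equals $H\Sigma H^*$. Thus $M^{-2}I\preceq HH^*\preceq M^2I$ there. Hence $\|H(z)\|_{\op}\le M$ and $\|I-A(z)\|_{\op}\le M$ for $|z|=1$, and so $\|A[l]\|_{\op}\le M$. Define $\rho$ by $LM(\rho^{-L}-1)=1/(2M)$. For $1\le|z|\le1/\rho$ we have $\|A(z)-A(z/|z|)\|_{\op}\le1/(2M)$. By a Neumann series, $H(z)$ exists there and has norm at most $2M$. Stability and Cauchy's estimate now give $\|H_h\|_{\op}\le2M\rho^h$. The covariance bound follows from $X=H\varepsilon$.

For (c), the equations $(I-A)X=\varepsilon=(I-A')X'$ give $(I-A)(X'-X)=DX'$ and $(I-A')(X'-X)=DX$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $E$ be symmetric with $\|E\|_{\op}\le1/2$. The likelihood ratio of $N(0,I+E)$ to $N(0,I)$ has second moment at most $\exp(\|E\|_2^2)$ under $N(0,I)$. If $\|E\|_2\le1/2$, the total variation distance between the two laws is at most $\|E\|_2$.
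\end{lemma}

\begin{proof}
Diagonalizing $E$ shows that the second moment is $\det(I-E^2)^{-1/2}$, and $-\frac12\log(1-x)\le x$ on $[0,1/4]$. The total variation distance is at most $\frac12\{\exp(\|E\|_2^2)-1\}^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:decouple}
Assume Model~\ref{model} and Assumption~\ref{ass}. Consider subsets of $[1,n]$ at mutual distance at least $g\ge1$, each contained in one segment. The joint law of the data on these sets is within total variation distance $Cn\sqrt p\,\rho^g$ of the product of their laws.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(b), the covariance matrix of the product law is at least $M^{-1}I$. By Lemma~\ref{lem:basic}(a), the two covariance matrices differ by at most $Cn\sqrt p\,\rho^g$ in Frobenius norm. Whiten by the first and apply Lemma~\ref{lem:gauss}. If the whitened difference has norm above $1/2$, the claim is trivial after enlarging $C$.
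\end{proof}

\begin{lemma}\label{lem:hw}
Let $X$ be a regime satisfying Assumption~\ref{ass}. Let $\phi_t$ be a fixed quadratic form in $(X_{t-2q},\dots,X_t)$ whose matrix has Frobenius norm at most $1$. For every interval $\cB$ of length $b$ and every $x>0$,
\begin{equation}\label{eq:bern}
\PP\Big\{\Big|\sum_{t\in\cB}(\phi_t-\E\phi_t)\Big|>x\Big\}\le2\exp\{-c\min(x^2/b,\,x)\},
\end{equation}
where $c$ depends only on $M$ and $q$.
\end{lemma}

\begin{proof}
The sum is a centered quadratic form in a Gaussian vector whose covariance matrix has norm at most $M$. Grouping $t$ by residues modulo $2q+1$ writes its matrix as a sum of $2q+1$ block diagonal matrices. So that matrix has operator norm at most $2q+1$ and squared Frobenius norm at most $(2q+1)b$. Now apply the Hanson--Wright inequality \citep[Theorem~1.1]{rudelson2013}: for a standard Gaussian vector $Z$ and a matrix $\Omega$,
\[
\PP\big(|Z^\top\Omega Z-\operatorname{tr}\Omega|>x\big)\le2\exp\big\{-c\min\big(x^2/\|\Omega\|_2^2,\ x/\|\Omega\|_{\op}\big)\big\}.\qedhere
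\]
\end{proof}

\begin{lemma}\label{lem:max}
Suppose that $\phi_1,\phi_2,\dots$ satisfy \eqref{eq:bern} on every interval, and let $S_i=\sum_{t\le i}(\phi_t-\E\phi_t)$. For $a\in(0,1]$ and $x\ge1$,
\[
\PP\{|S_i|>ai/2+x/a\ \text{ for some }i\}\le Ce^{-cx}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bern}, a centered sum over an interval of length $b$ has sub-exponential norm at most $C\sqrt b$. Let $w$ be the power of two in $[a^{-2},2a^{-2})$, and put $R_h=\max_{0\le i\le w}|S_{hw+i}-S_{hw}|$. An initial part of a block of length $w$ is a disjoint union of dyadic subintervals, at most one of each length. The maximum of $2^j$ variables has sub-exponential norm at most $C(j+1)$ times the largest individual norm. Hence $R_h$ has sub-exponential norm at most $C\sum_{j\ge0}(j+1)\sqrt{w2^{-j}}\le C/a$.

If the event in the lemma occurs for some $i\in[hw,(h+1)w)$, then $|S_{hw}|$ or $R_h$ exceeds $(h+x)/(4a)$. By \eqref{eq:bern} and the bound on $R_h$, each of these has probability at most $2e^{-c(h+x)}$. Summing over $h\ge0$ completes the proof.
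\end{proof}

\end{document}
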